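# Online manipulation is PSPACE-complete for instant runoff and for almost all weighted scoring rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hemaspaandra, Hemaspaandra and Rothe constructed an artificial voting rule with polynomial-time winner determination whose online manipulation problem is PSPACE-complete, and $\Sigma^p_{2k}$-complete with $k$ manipulators. We prove both statements for ordinary unweighted instant-runoff voting. We also determine the exact complexity of weighted online manipulation for every scoring vector. It is PSPACE-complete for every nonconstant vector other than plurality and veto, and in the unique-winner model even these two are PSPACE-complete. Finally, for rules in which opposite ballots cancel, we lower the upper bound for $k$ unweighted manipulators from level $2k$ of the polynomial hierarchy to level $O(\sqrt k)$.

## 1. Introduction

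### The problem

We use the model of [HHR14]. An instance gives:

- the candidates and the ballots already cast;
- the ordered list of remaining voters, each designated a manipulator or a nonmanipulator, the first being a manipulator;
- the coalition's preference order $\sigma$ and a candidate $d$.

Each remaining voter sees all earlier ballots and may cast any ranking. The *constructive* problem asks whether the manipulators can guarantee, whatever the nonmanipulators do, that some $c\ge_\sigma d$ is a winner. The *destructive* problem asks whether they can guarantee that no $c\le_\sigma d$ is a winner. This is the *nonunique-winner model*. The *unique-winner model* replaces "a winner" by "the unique winner" in both questions.

For a rule $\mathcal E$, the unweighted constructive problem is called online-$\mathcal E$-UCM. The suffix $[k]$ restricts it to at most $k$ remaining manipulators. The version with nonnegative integer voter weights, written in binary, is online-$\mathcal E$-WCM.

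### Best previous results

The following results are from [HHR14], numbered as in its September 2012 preprint.

* **General bounds (Theorems 4 and 5).** If winners are computable in polynomial time, online manipulation is in PSPACE, and in $\Sigma^p_{2k}$ with $k$ manipulators. These bounds follow by writing out the quantifiers, so they hold for all the variants above. They are attained by a purpose-built rule that reads a formula from a candidate's name and assigns variables to voters by their names.
* **Weighted scoring rules (Theorem 10).** For a fixed scoring vector $\alpha_1\ge\dots\ge\alpha_m$, online-$\alpha$-WCM is in P if $\alpha_2=\alpha_m$ and NP-hard otherwise. The hardness comes from [HH07].
* **Weighted veto (Theorems 12 and 13).** The problem is $\mathrm P^{\mathrm{NP}[1]}$-complete for three candidates. It is in $\mathrm P^{\mathrm{NP}}$ in general, and $\mathrm P^{\mathrm{NP}}$-complete for four candidates.
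* **Weighted plurality with unique winners (Theorem 9).** The constructive problem is coNP-hard and the destructive problem is NP-hard.

For unweighted instant runoff, NP-hardness follows from Bartholdi and Orlin [BO91]. I know of no stronger lower bound in this model.

Later PSPACE-completeness results concern other problems: online bribery under specially constructed rules [HHR22], sequential primaries [CKP26], equilibria of sequential plurality voting with voter-specific ballot restrictions [Elk26], and winner determination for Stable Voting [DPT26]. To my knowledge, no standard rule with polynomial-time winner determination was known to have a PSPACE-hard, or even $\Sigma^p_2$-hard, online manipulation problem.

### New results

*Instant-runoff voting* (IRV, or single-winner STV) proceeds in rounds. Each ballot counts for its highest-ranked surviving candidate, and a candidate with the lowest score is eliminated. The last survivor wins. A candidate who obtains a strict majority is necessarily the unique winner. We allow any of the following conventions for ties at the lowest score.

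* **(T1)** Use the lexicographic order of the candidates' names.
* **(T2)** Eliminate all tied candidates at once. If all survivors are tied, they all win. This version is anonymous and neutral.
* **(T3)** Eliminate a tied candidate whose sequence of earlier scores is lexicographically least, reading the sequences either forwards or backwards. Break remaining ties by any polynomial-time rule.

**Theorem 1.** Under each of (T1)–(T3), online-IRV-UCM is PSPACE-complete, and online-IRV-UCM$[k]$ is $\Sigma^p_{2k}$-complete for every $k\ge1$. The same holds for the destructive problems, and in both winner models.

**Theorem 2.** Fix an integer scoring vector $\alpha_1\ge\dots\ge\alpha_m$ with $m\ge2$. Weighted online manipulation, constructive or destructive, has the following complexity. The bold entries are the new PSPACE-completeness results.

| Scoring vector | Nonunique winner | Unique winner |
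|---|---|---|
| $\alpha_1=\alpha_m$ | P | P |
| $\alpha_1>\alpha_2=\alpha_m$ (plurality) | P | **PSPACE-complete** |
| $\alpha_1=\alpha_{m-1}>\alpha_m$, $m=3$ (veto) | $\mathrm P^{\mathrm{NP}[1]}$-complete | **PSPACE-complete** |
| $\alpha_1=\alpha_{m-1}>\alpha_m$, $m\ge4$ (veto) | $\mathrm P^{\mathrm{NP}}$-complete | **PSPACE-complete** |
| all other vectors | **PSPACE-complete** | **PSPACE-complete** |

The last row includes three-candidate Borda and four-candidate 2-approval. For two-candidate plurality, the choice of winner model alone moves the problem from P to PSPACE-complete.

Call an anonymous rule *cancellative* if adding a ballot together with its reverse never changes the winners. Examples are Borda, Copeland, maximin, and Schulze's rule with margins.

**Theorem 3.** If $\mathcal E$ is cancellative and has polynomial-time winner determination, then for every $k\ge1$, online-$\mathcal E$-UCM$[k]$ is in $\Sigma^p_h$, where $h=\lfloor\sqrt{8k+1}\rfloor-1$.

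For $k\ge2$ we have $h<2k$. So no such rule can replace IRV in the $\Sigma^p_{2k}$ part of Theorem 1, unless the polynomial hierarchy collapses.

## 2. Instant runoff

Consider a quantified Boolean formula
$$\Phi=Q_1y_1\cdots Q_ny_n\ \varphi(y_1,\dots,y_n),\qquad y_i\in\{0,1\}^{\ell},\quad n,\ell\ge1 .$$
There will be $n$ remaining voters. Voter $i$ belongs to team $Q_i$, and we say that this team *owns* the index $i$. Team $\exists$ is the coalition. The $n$ remaining ballots are called *free*, and those already cast are called *fixed*.

**Proposition 4.** From $\Phi$ one can construct in polynomial time a candidate set, a list of fixed unweighted ballots, and a candidate $p$ such that:

- if $\Phi$ is true, team $\exists$ can force $p$ to be the unique winner;
- if $\Phi$ is false, team $\forall$ can force $p$ not to be a winner.

The same holds with these two outcomes for $p$ exchanged.

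Steering eliminations by blocks of transferred ballots goes back to [BO91]. That STV can carry out general computations is reflected in the P-completeness of its winner problem [CLPS17]. The additional difficulty here is that the rule cannot tell who cast a ballot. Either team may impersonate the other, move out of turn, or vote for auxiliary candidates to disturb the count.

### 2.1 Messages and the referee

Some candidates are called *cells*. They are partitioned into the following *groups*, where $1\le i\le n$:
$$X_0=\{s_1,\dots,s_n\},\qquad X_{i,j}=\{x_{i,j,0},x_{i,j,1}\}\quad(1\le j\le i\ell),\qquad X_{i,i\ell+1}=\{q_i\}.$$

Every possible ballot has a label and a message. Its *label* is $i$ if its favourite member of $X_0$ is $s_i$. Its *message* is then the string $\mu\in\{0,1\}^{i\ell}$ such that its favourite member of $X_{i,j}$ is $x_{i,j,\mu_j}$ for each $j\le i\ell$. We regard $\mu$ as $i$ blocks of $\ell$ bits.

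A *canonical ballot* with label $i$ and message $\mu$ is one that begins
$$s_i>x_{i,1,\mu_1}>\dots>x_{i,i\ell,\mu_{i\ell}}>q_i .$$

The count will *mark* certain cells. Call index $i$ *silent* if $s_i$ is unmarked or one of the groups $X_{i,1},\dots,X_{i,i\ell+1}$ has no marked cell. The *referee* is the following function of the set of marked cells.

1. If some index is silent, the owner of the least silent index loses.
2. Otherwise, for each $i$, read the $i\ell$-bit string whose $j$th bit is 1 exactly when $x_{i,j,1}$ is marked. Write its blocks as $y_{i,1},\dots,y_{i,i}$. Call $i$ *inconsistent* if $y_{i,h}\ne y_{h,h}$ for some $h<i$. If some index is inconsistent, the owner of the **greatest** inconsistent index loses.
3. Otherwise, team $\exists$ wins exactly when $\varphi(y_{1,1},\dots,y_{n,n})$ is true.

In polynomial time, build a circuit $F$ of NOR gates with one input per cell, indicating whether that cell is marked. Its output gate has value 1 exactly when the referee declares team $\exists$ the winner.

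### 2.2 The election

**The schedule.** List the following events in order. First, *test* $X_0$. Then, for $i=1,\dots,n$, perform *phase $i$*:

- *release* $s_i$;
- for $j=1,\dots,i\ell$, test $X_{i,j}$ and then, as the next event, release both its cells;
- test $\{q_i\}$.

Put $K=n+3$ and give the $e$th event the time $eK$. Give the gates of $F$ consecutive times in topological order, starting two units after the last event. Let $L$ be two more than the last gate time. Give each $q_i$ the release time $L+K$.

Every cell $x$ now has a test time $\tau(x)$ and a release time $\rho(x)\ge\tau(x)+K$.

**The candidates.** Each candidate $c$ has a positive *initial timer* $t(c)$ and some outgoing *arcs* of positive integer size. In the table, $\tau$ is the test time of the relevant group.

| Candidate | Initial timer | Outgoing arcs |
|---|---|---|
| one *trigger* per group | $\tau-2$ | size 1 to each cell of the group |
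| each cell | $\tau-1$ | size $L$ to its flag |
| $n+1$ *guards* per group | $\tau$ | to each cell $x$ of the group: size 1 from each of the first $n$ guards, and size $\rho(x)-\tau-n$ from the last |
| one *flag* per cell | $\tau+1$ | size $L$ to each gate that reads this cell's input |
| each gate of $F$ | its gate time | size $L$ to each gate that reads it; the output gate also has an arc of size $L$ to $p$ |
| $p$ | $L-1$ | none |
| $R$ *reserves* | $L$ | size $H+L$ to $p$ |
| the *sink* $z$ | $L+1$ | none |

Here $H$ is the total size of all arcs that do not leave a reserve. The number $R$ is chosen below.

**The fixed ballots.** Put $M=n+1$.

- For each arc $c\to c'$ of size $a$, create $Ma$ ballots beginning $c>c'>z$.
- For each $c\ne z$, add ballots beginning $c>z$ until exactly $M(H+t(c))$ fixed ballots rank $c$ first. This is possible by the choice of $H$. Reserves need no added ballots.
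- Create $M(H+L+1)$ ballots that rank $z$ first.

Complete these rankings arbitrarily. Let $R$ be $n+1$ plus the number of fixed ballots that do not rank a reserve first. All these numbers are polynomially bounded, so the ballots can be listed individually.

### 2.3 How the count proceeds

Fix arbitrary free ballots. Say that a ballot *sits on* its highest-ranked surviving candidate. While $z$ survives, every surviving $c\ne z$ has score
$$M\bigl(H+T(c)\bigr)+f(c).\tag{1}$$
Here $f(c)\le n<M$ counts the free ballots sitting on $c$. The *timer* $T(c)$ is $t(c)$ plus the total size of the arcs into $c$ from eliminated candidates.

The sink has score at least $M(H+L+1)$. It therefore survives as long as some other survivor has timer at most $L$.

Say that a round takes place *at time* $t\le L$ if $t$ is the least timer among the survivors other than $z$. By (1), the lowest-scoring candidates in that round are those with timer $t$ and, subject to that, the fewest free ballots. Timers never decrease, so neither does time. A candidate with timer $t\le L$ is eliminated at time $t$ unless its timer is raised first.

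In particular, each trigger is eliminated at time $\tau-2$, raising the timers of its cells to $\tau$. All cells of a group therefore survive until the start of their test time. Define a cell $x$ to be **marked** if a free ballot sits on it at the start of time $\tau(x)$.

**Lemma 5.** An unmarked cell $x$ is eliminated at time $\tau(x)$. A marked cell $x$ is eliminated at time $\rho(x)$ if $\rho(x)\le L$, and otherwise survives through time $L$.

*Proof.* Consider the tests in chronological order. At the start of a test time $\tau$, the survivors with timer $\tau$ are exactly the cells and guards of the tested group. Indeed:

- by induction, surviving cells of earlier groups have their release times as timers;
- the triggers, cells and guards of later groups have timers at least $\tau+K-2$;
- a flag's timer is congruent to 1 modulo $K$ or exceeds $L$;
- gates, reserves and $p$ have timers beyond the last test.

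Call a candidate *empty* if no free ballot sits on it. At least one of the $n+1$ guards is empty. The lowest-scoring candidates are thus exactly the empty cells and empty guards of the group. Eliminating an empty candidate moves no free ballot. Eliminating a cell raises only its flag's timer.

We claim that all empty cells are eliminated no later than the first guard. Under (T1), we ensure this by our choice of names. Under (T2), they are eliminated together with the empty guards. For (T3), note that a surviving candidate never loses a ballot, so an empty candidate has always been empty. An empty cell's score was therefore at most an empty guard's score in every earlier round, and strictly smaller in the first round. Hence the cell goes first.

So no free ballot moves during time $\tau$ up to and including the first elimination of a guard. At that point, the surviving cells of the group are exactly the marked ones, and their timers have risen above $\tau$.

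Guards have no incoming arcs, so all remaining guards are also eliminated at time $\tau$. Each marked cell $x$ then has timer
$$\tau+n+(\rho(x)-\tau-n)=\rho(x).$$
It has no further incoming arcs. ∎

**Lemma 6.** If $F$ outputs 1 on the marks, then $p$ is the unique winner. Otherwise $p$ is not a winner.

*Proof.* Say that a flag or gate *fires* if it is eliminated at the time given by its initial timer.

If $x$ is unmarked, its elimination at time $\tau(x)$ raises its flag's timer above $L$. If $x$ is marked, it survives past time $\tau(x)+1$, so its flag fires.

By induction in topological order, a gate fires exactly when none of its inputs fires, and otherwise it survives through time $L$. Thus the gates that fire are exactly those with value 1.

If the output gate does not fire, $p$ is eliminated at time $L-1$. If it fires, the timer of $p$ becomes $2L-1>L$. All reserves are then eliminated at time $L$, and the fixed ballots that rank them first pass to $p$. By the choice of $R$, these form a strict majority. ∎

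**Lemma 7.**

(a) If some free ballot is canonical with label $i$, then $i$ is not silent, whatever the other free ballots are.

(b) If no index is silent, then the free ballots have distinct labels. Moreover, the string that the referee reads for $i$ is the message of the free ballot with label $i$.

*Proof.* (a) The ballot initially sits on $s_i$, so it marks $s_i$. By Lemma 5, it stays there until time $\rho(s_i)$. It then moves to $x_{i,1,\mu_1}$, whose test is still to come, and so marks that cell. Each cell on the ballot's prescribed list is released before the next is tested. The ballot therefore marks all of them, ending with $q_i$.

(b) All cells of a group survive until its test. Hence a ballot can mark only its favourite cell of that group.

All $n$ cells of $X_0$ are marked, and there are only $n$ free ballots. So exactly one free ballot $b_i$ marks $s_i$, and its label is $i$.

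We show by induction on $i$ that $b_i$ is the only ballot that marks a cell in phase $i$, and that it marks $q_i$. During the tests of phase $i$, each $b_h$ with $h>i$ still sits on $s_h$. Each $b_h$ with $h<i$ sits on $q_h$, by induction and Lemma 5. Thus only $b_i$ can mark a cell in this phase. Since $i$ is not silent, $b_i$ marks a cell in every group of the phase, including $\{q_i\}$. The marked cells are exactly its favourites in these groups. ∎

### 2.4 The winning strategy

*Proof of Proposition 4.* In the usual formula game for $\Phi$, the owners choose $y_1,\dots,y_n$ in order. Let $\mathcal T$ be the team with a winning strategy, and fix such a strategy $\pi$, defined on all histories. We show that $\mathcal T$ can force the referee to declare it the winner.

At each turn $i$ owned by $\mathcal T$, the voter casts a canonical ballot with label $i$. She chooses its message by inspecting the $i-1$ earlier free ballots.

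* **Case A: their labels are $1,\dots,i-1$ in some order.** Let $y_h$ be the last block of the message with label $h$. She sends
$$\bigl(y_1,\dots,y_{i-1},\pi(y_1,\dots,y_{i-1})\bigr).$$
* **Case B: one of them has a label $j>i$.** She picks such a ballot and sends any message whose $i$th block differs from that ballot's $i$th block.
* **Otherwise,** she sends any message.

By Lemma 7(a), no index owned by $\mathcal T$ is silent. So if any index is silent, $\mathcal T$ wins at step 1.

Suppose that none is silent. By Lemma 7(b), the labels are distinct and the referee reads all messages correctly. At each turn $i$ of $\mathcal T$, the earlier labels were then distinct and different from $i$. So Case A or Case B applied.

If Case A applied, $i$ is consistent. If Case B applied, the chosen index $j>i$ is inconsistent. This $j$ belongs to the other team: otherwise voter $j$ would later have cast a second ballot with label $j$.

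Consequently, every inconsistent index owned by $\mathcal T$ lies below an inconsistent index owned by the other team. If there is any inconsistent index, $\mathcal T$ wins at step 2.

If there is none, Case B never occurred. Then $(y_{1,1},\dots,y_{n,n})$ is a play of the formula game that follows $\pi$, and $\mathcal T$ wins at step 3.

Lemma 6 now gives the proposition. To exchange the two outcomes, negate the output of $F$ before building the election. ∎

*Proof of Theorem 1.* The upper bounds are the general ones of [HHR14].

For hardness, take $\Phi$ with alternating quantifiers beginning with $\exists$. Deciding its truth is PSPACE-complete when $n$ is unrestricted, and $\Sigma^p_{2k}$-complete when $n=2k$ [SM73, Wra76]. In the latter case, the construction has exactly $k$ manipulators.

For the constructive problems, put $d=p$ first in $\sigma$. For the destructive problems, put $d=p$ last and exchange the outcomes. Proposition 4 proves correctness in both winner models. ∎

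The *schedule-robust* problem of [HHR14] requires success for every order of the remaining voters. Theorem 18 of that paper and its proof show that this problem is in $\Sigma^p_2$, and that it suffices to consider an order with all manipulators first. The case $n=2$ above therefore shows that it is $\Sigma^p_2$-complete for IRV, even with one remaining voter on each team.

## 3. Weighted scoring rules

### 3.1 A target game

Fix finite sets $U,V\subset\mathbb Z^s$, where $s\ge1$. An instance of the *target game* gives a target $t\in\mathbb Z^s$ and a sequence of moves. Move $j$ has a positive integer weight $w_j$ and belongs to one of two players, Hitter or Spoiler. Numbers are written in binary.

In order, the owner of move $j$ chooses a vector $Z_j$. Hitter chooses from $V$ and Spoiler chooses from $U$. Hitter wins exactly when $\sum_jw_jZ_j=t$.

This generalizes quantified subset sum, which is PSPACE-complete [Tra06, FJ13], and we use the standard digit encoding for that problem. The point of the next lemma is that it allows prescribed, different, multidimensional move sets. Write $e_i$ for the $i$th unit vector.

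**Lemma 8.** Suppose that:

(i) two vectors of $U$ have different first coordinates;

(ii) there is an integer $\delta>0$ such that, for each $i\le s$, the set $V$ contains vectors $v^i$ and $v^i+\delta e_i$ whose sum has no other representation as an unordered sum of two, possibly equal, members of $V$.

Then deciding whether Hitter wins is PSPACE-hard. We may prescribe which player moves first.

*Proof.* We reduce from quantified 3CNF formulas. We first construct a game in which Hitter must satisfy a system of vector equations with integer scalar coefficients.

*Bits.* An *$i$-bit* consists of two consecutive Hitter moves $Z,Z'$ with the *defining equation*
$$Z+Z'=2v^i+\delta e_i .$$
By (ii), satisfying this equation amounts to choosing $\beta\in\{0,1\}$, with $Z-v^i=\delta\beta e_i$.

Any integer equation $\sum_h a_h\beta_h=b$ between 1-bits can be imposed as the vector equation $\sum_ha_h(Z_h-v^1)=\delta b e_1$.

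*Variables.* Process the variables in quantifier order. An existential variable is represented by a 1-bit.

For a universal variable, put
$$\underline u_i=\min_{u\in U}u_i,\qquad D_i=\max_{u\in U}u_i-\underline u_i .$$
By (i), $D_1\ge1$. Create a Spoiler move $Y$. Follow it with $i$-bits $\beta_{i,1},\dots,\beta_{i,D_i}$ for each $i\le s$, and let $Z_{i,h}$ be the first move of $\beta_{i,h}$. Impose
$$\delta Y-\sum_{i,h}(Z_{i,h}-v^i)=\delta\underline u .$$
Given the defining equations, this says that $\sum_h\beta_{i,h}=Y_i-\underline u_i$ for every $i$. Using fresh 1-bits $\gamma_h$, also impose
$$\beta_{1,1}=\beta_{1,h}+\gamma_h\qquad(2\le h\le D_1).$$

For every $Y\in U$, Hitter can satisfy these equations by writing each $Y_i-\underline u_i$ in unary, with the ones first. In every solution, $\beta_{1,1}=1$ exactly when $Y_1>\underline u_1$. Thus Spoiler controls $\beta_{1,1}$ and can give it either value. This bit represents the universal variable.

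*Clauses.* After all variables, add two 1-bits $\gamma,\gamma'$ for each clause. If the clause has literal values $\lambda_1,\lambda_2,\lambda_3$, impose
$$\lambda_1+\lambda_2+\lambda_3=1+\gamma+\gamma'.$$
Hitter can satisfy this exactly when the clause is true.

If the formula is true, Hitter satisfies every equation by following a winning existential strategy. If it is false, Spoiler follows a winning universal strategy, and some equation must fail.

*Combining the equations.* Write the system as $\sum_ja_{rj}Z_j=t^{(r)}$ for $r=0,1,\dots$, listing the defining equations of the bits last. The last nonzero coefficient of each move is then positive: it is 1 for a Hitter move and $\delta$ for a Spoiler move.

Choose an integer $B$ larger than every $|a_{rj}|$ and, for every $r$, larger than
$$\|t^{(r)}\|_\infty+\sum_j|a_{rj}|\max_{Z\in U\cup V}\|Z\|_\infty .$$
Set $w_j=\sum_rB^ra_{rj}$ and $t=\sum_rB^rt^{(r)}$. These numbers have polynomial length. Each $w_j$ is positive, because its leading coefficient is positive and its other coefficients have absolute value less than $B$.

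In any play, each coordinate of each residual $\sum_ja_{rj}Z_j-t^{(r)}$ has absolute value less than $B$. Reducing successively modulo $B$ shows that $\sum_jw_jZ_j=t$ exactly when all residuals vanish.

Finally, a dummy outermost variable lets us prescribe the first player. ∎

### 3.2 Two standard observations

Assume $\Delta=\alpha_1-\alpha_m>0$.

**Initial scores may be arbitrary integers.** Take a ranking with $b$ first and $a$ last. Its $m$ cyclic shifts give all candidates equal scores. Swapping $a$ and $b$ in the original ranking alone changes the score vector by $\Delta(e_a-e_b)$.

Weighted copies of such profiles realize $\Delta y$, up to a common additive constant, for any integer vector $y$ with coordinate sum zero. Given desired scores $x\in\mathbb Z^m$, take $y=mx-(\sum_cx_c)\mathbf 1$ and multiply all future weights by $m\Delta$. In every play, the resulting election has the same winners as the game starting from $x$.

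**Monotonicity.** Let $G$ be a nonempty proper subset of the candidates. Suppose the coalition's goal for the final scores is one of
$$\max_{c\in G}x_c\ge\max_{c\notin G}x_c,\qquad\quad \max_{c\in G}x_c>\max_{c\notin G}x_c .\tag{2}$$
Raising scores in $G$ and lowering scores outside $G$ preserves the goal. Since ballots act by adding vectors, backward induction shows that such a change also preserves the coalition's winning positions at every turn.

### 3.3 Proof of Theorem 2

Constant vectors are trivial, and all the problems are in PSPACE. Assume that $\alpha$ is nonconstant.

#### The nonunique-winner model

Apart from trivial instances, the constructive and destructive goals are the two conditions in (2), with $G$ an initial segment of $\sigma$. Adding or subtracting 1 from the initial scores in $G$ converts one into the other. The two problems are therefore many-one equivalent, and we consider only the constructive one.

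*Plurality and veto.* These entries follow from the results of [HHR14] quoted above, except for hardness of veto with exactly $m>4$ candidates.

For that case, take a four-candidate instance. Add $m-4$ candidates at the bottom of $\sigma$, with scores too low for them ever to win. If $d$ is last among the original four, both instances are positive. Otherwise, note that vetoing a new candidate amounts to abstaining. By monotonicity, a manipulator does at least as well by vetoing the last original candidate in $\sigma$, and a nonmanipulator by vetoing the first. So the answer is unchanged.

*All other vectors.* Now $m\ge3$, and both
$$u=(\alpha_1,\dots,\alpha_{m-1})\qquad\text{and}\qquad v=(\alpha_2,\dots,\alpha_m)$$
are nonconstant. Put $r=m-1$ and $s=m-2$. Let $U$ and $V$ consist of the rearrangements of $u$ and $v$, respectively, with the last coordinate deleted. The deleted coordinate is determined by the others. Condition (i) of Lemma 8 is clear.

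For (ii), let $a<b$ be consecutive distinct values among the entries of $v$, and put $\delta=b-a$. Given $i\le s$, choose a rearrangement $v'$ with $v'_i=a$ and $v'_r=b$. Let $v''$ be obtained by swapping these two entries, and put $g=v'+v''$.

A rearrangement $Z$ of $v$ that maximizes $\langle g,Z\rangle$ must satisfy $Z_j\ge Z_h$ whenever $g_j>g_h$, since otherwise a swap increases the inner product. This condition determines the multiset of entries of $Z$ on each level set of $g$.

No entry of $v$ lies strictly between $a$ and $b$. Hence $v'$ and $v''$ satisfy the condition, $\{i,r\}$ is a level set of $g$, and $v'$ is constant on every other level set. The maximizers are therefore exactly $v'$ and $v''$.

If two rearrangements sum to $g$, their inner products with $g$ sum to twice the maximum. Both are then maximizers, so they are $v'$ and $v''$ in some order. Deleting the last coordinate gives (ii).

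Now take a target game for $U,V$ in which Hitter moves first. Replace Hitter's moves by manipulators and Spoiler's moves by nonmanipulators, keeping the weights. Let $W_\exists$ and $W_\forall$ be the two teams' total weights. Extend the target by a coordinate $t_r$ so that
$$\sum_{i=1}^rt_i=W_\exists\sum_{i=1}^r v_i+W_\forall\sum_{i=1}^r u_i .$$
Use candidates $p,c_1,\dots,c_r$, with $d=p$ first in $\sigma$. Give $c_i$ initial score $-t_i$, and give $p$ initial score $-\alpha_1W_\exists-\alpha_mW_\forall$.

Moving $p$ to the top of a ballot weakly raises its score and weakly lowers all others. Moving it to the bottom does the opposite. By monotonicity, we may assume that manipulators rank $p$ first and nonmanipulators rank $p$ last. On $c_1,\dots,c_r$, their choices are then exactly the rearrangements of $v$ and $u$, respectively.

At the end, $p$ has score zero and the other scores sum to zero. So $p$ is a winner exactly when all scores are zero, that is, exactly when Hitter hits the target. Lemma 8 gives PSPACE-hardness.

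#### The unique-winner model

Take $s=1$ and
$$U=V=\{\alpha_i-\alpha_j:i\ne j\}.$$
This set contains $\pm\Delta$, so (i) holds. Its two largest elements $a<b$ satisfy (ii): a sum of two elements that does not use $b$ is at most $2a<a+b$.

Given a target game, give $c_1$ initial score $-t$ and $c_2$ initial score 0. Give all other candidates scores too low for them ever to win. A voter of weight $w$ can change the score of $c_1$ minus the score of $c_2$ by exactly the amounts in $wU$. Hence there is no unique winner exactly when the target is hit.

For the destructive problem, put $d$ first in $\sigma$. The coalition's goal is then that there be no unique winner. Let it play Hitter, moving first. This proves PSPACE-hardness.

For the constructive problem, put $d$ last. The coalition's goal is then that there be a unique winner. Let it play Spoiler, moving first. The game is determined and PSPACE is closed under complement, so this problem is PSPACE-hard too. ∎

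These two choices of $d$ are the ones used for the NP- and coNP-hardness results in [HHR14, Theorem 9].

## 4. Cancellative rules

The proof of Theorem 3 uses the classical identities for dilation and erosion in mathematical morphology [Ser82]. We derive the form we need.

*Proof of Theorem 3.* Fix the candidates, and view profiles as multisets of ballots. Call a set $S$ of profiles *invariant* if adding a ballot and its reverse never changes membership in $S$. Define
$$\mathsf ES=\{P:\exists b\ \ P+b\in S\},\qquad \mathsf AS=\{P:\forall b\ \ P+b\in S\}.$$
Both operators are monotone and preserve invariance.

The profiles that meet the coalition's goal form an invariant set $S_0$. The remaining voters spell a word $W$ in $\mathsf E$ and $\mathsf A$, beginning with $\mathsf E$. The instance is positive exactly when the profile already cast belongs to $WS_0$.

A block of $r$ voters can cancel the preceding $r$ ballots by reversing them. Thus, for every invariant $S$,
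$$\mathsf E^r\mathsf A^rS\subseteq S\subseteq\mathsf A^r\mathsf E^rS .$$
Substitute $\mathsf E^rS$ for $S$ in the first inclusion, and apply $\mathsf E^r$ to the second. This gives the first identity below, and the second follows dually:
$$\mathsf E^r\mathsf A^r\mathsf E^rS=\mathsf E^rS,\qquad \mathsf A^r\mathsf E^r\mathsf A^rS=\mathsf A^rS .$$

Shorten $W$ using these identities until neither applies. This takes polynomial time, preserves the answer and the first letter, and does not increase the number of $\mathsf E$'s.

Let $l_1,\dots,l_t$ be the lengths of the maximal blocks of equal letters in the resulting word. Every interior block is strictly longer than at least one neighbour, since otherwise an identity would apply.

Suppose $l_i>l_{i-1}$. If block $i-1$ is interior, it must then be longer than its left neighbour. Continuing gives $l_i>l_{i-1}>\dots>l_1\ge1$, so $l_i\ge i$. Symmetrically, $l_i>l_{i+1}$ implies $l_i\ge t+1-i$. The end blocks have length at least 1. Therefore
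$$l_i\ge\min(i,t+1-i)\qquad(1\le i\le t).$$

The odd-numbered blocks consist of manipulators, so
$$k\ \ge\ \sum_{i\le t,\ i\text{ odd}}\min(i,t+1-i)\ \ge\ \frac{t(t+2)}8 .$$
For the last inequality, the sum equals $q(q+1)/2$ when $t=2q$, and $\lceil q^2/2\rceil$ when $t=2q-1$.

It follows that $(t+1)^2\le8k+1$, so $t\le h$. The instance is thus expressed by at most $h$ alternating quantifier blocks of polynomial length, beginning with $\exists$ and followed by a polynomial-time predicate. This is a $\Sigma^p_h$ condition. ∎

Theorem 3 is only an upper bound. We leave open the exact complexity of unweighted online manipulation for Borda, Copeland and maximin.
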